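\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,thm-restate}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newcommand{\Ack}{\operatorname{Ack}}

\title{Tight Bounds for Dense Linear Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be an $n\times n$ 0/1-matrix with $z\ge n$ zeroes. How does the cost of computing $Ax$ over a semigroup depend on $z$? Kulikov, Mikhailin, Mokhov, and Podolskii proved that $O(z)$ operations suffice in the commutative case, and that commutativity cannot be dropped. They asked for a deterministic linear-time construction and for the dependence on $z$ in the non-commutative case.

We answer both questions and sharpen the commutative bound. Over any commutative semigroup, $z+3n+o(z)$ operations suffice, and the circuit can be found deterministically in time $O(z)$. The coefficient of $z$ is optimal when $z/n\to\infty$ and $z=n^{1+o(1)}$. For Boolean and tropical addition we determine the worst-case complexity up to a factor $1+o(1)$ whenever $z/n\to\infty$ and $z\le n^2/2$. For $z=n^{1+\beta}$ it is asymptotic to $\frac{1-\beta}{1+\beta}z$. In the non-commutative case it is $\Theta\bigl(\alpha(z,n)\,z\log(n^2/z)/\log n\bigr)$, where $\alpha$ is the inverse Ackermann function. This lower bound applies to more semigroups than the earlier one, including every non-commutative monoid without non-trivial subgroups.
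\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Problem Statement and New Results}

Let $(S,\circ)$ be a semigroup, $A\in\{0,1\}^{n\times n}$ a matrix, and $x=(x_1,\dots,x_n)$ a vector of variables. The $i$-th output of the \emph{linear operator} $Ax$ is the product of all $x_j$ with $A_{ij}=1$, taken in increasing order of $j$. We write $C_S(n,z)$ for the least number of operations that suffices for every such matrix with at most $z$ zeroes. Logarithms are binary, and $n$ is sufficiently large throughout.

Kulikov, Mikhailin, Mokhov, and Podolskii~\cite{KMMP} proved that $C_S(n,z)=O(z)$ for commutative $S$ and $z\ge n$. They construct the circuit in randomized time $O(z)$ or in deterministic time $O(z+n\log^4 n)$. For the semigroups that they call faithful non-commutative, they proved $C_S(n,2n)=\Theta(n\alpha(n))$. Their preprint ends with two problems: to make the linear-time construction deterministic, and to find the non-commutative complexity as a function of $z$. We know of no later progress on either. We solve both, and we also improve the bound $O(z)$ itself.

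\subsubsection{Commutative Case}

In an abelian group one can subtract the missing variables from the total sum, at a cost of about $z+n$ operations. Our first result comes within $2n$ operations of this, up to lower-order terms, without using inverses.

\begin{restatable}{theorem}{upperthm}\label{thm:upper}
For every $A\in\{0,1\}^{n\times n}$ with $z$ zeroes there is a circuit with at most
\[
z+3n+O\!\left((n+z)\frac{\log\log n}{\log n}\right)
\]
gates that computes $Ax$ over every commutative semigroup. Given the positions of the zeroes, a deterministic algorithm outputs this circuit in time $O(n+z)$.
\end{restatable}

The second result shows when this is optimal and what the right bound is otherwise. Faithfulness is a mild non-degeneracy condition, recalled in Section~\ref{sec:semigroups}.

\begin{restatable}{theorem}{tightthm}\label{thm:tight}
Let $S$ be a faithful commutative semigroup and let $n\le z\le n^2/2$.
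\begin{enumerate}
\item[(a)] $C_S(n,z)=\Theta\bigl(z\log(n^2/z)/\log n\bigr)$.
\item[(b)] If $z/n\to\infty$ and $z=n^{1+o(1)}$, then $C_S(n,z)=(1+o(1))z$.
\item[(c)] If $z/n\to\infty$ and $S$ is idempotent, then
\[
C_S(n,z)=(1+o(1))\,\frac{\log\binom{n^2}{z}}{\log z}.
\]
\end{enumerate}
\end{restatable}

Part (c) applies to $(\{0,1\},\vee)$ and $(\mathbb Z,\min)$. For $z=n^{1+\beta}$ with $0<\beta<1$, it gives $(\frac{1-\beta}{1+\beta}+o(1))z$. The range $z=n^{2-o(1)}$ of this theorem is essentially due to Nechiporuk~\cite{Nech}. We claim linear construction time only for Theorem~\ref{thm:upper}.

\subsubsection{Non-commutative Case}

Our third result shows that non-commutativity costs a factor of $\Theta(\alpha(z,n))$ at every density. This factor is unbounded for $z=O(n)$ and bounded for $z\ge n\log^* n$. The result concerns \emph{order-faithful} semigroups (Definition~\ref{def:order}), which include all faithful non-commutative semigroups of~\cite{KMMP}.

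\begin{restatable}{theorem}{noncommthm}\label{thm:noncomm}
Let $S$ be an order-faithful semigroup and let $n\le z\le n^2/2$. Then
\[
C_S(n,z)=\Theta\!\left(\alpha(z,n)\cdot\frac{z\log(n^2/z)}{\log n}\right).
\]
The upper bound holds for every semigroup.
\end{restatable}

The larger class yields a dichotomy.

\begin{restatable}{corollary}{dichotomy}\label{cor:dichotomy}
Let $S$ be a monoid in which every subgroup has one element. Then $C_S(n,n)=O(n)$ if and only if $S$ is commutative.
\end{restatable}

\subsection{Motivation}

\begin{description}
\item[Range queries.] The cost of $m$ range queries to $t$ variables is known to be $\Theta(m\,\alpha(m,t))$~\cite{Yao,AS,CR}. Theorem~\ref{thm:noncomm} is the corresponding statement for sets with gaps. Its proof includes a short replacement for the reduction of~\cite{KMMP} between the two problems.

\item[Matrix products over semirings.] The $n\log^4n$ preprocessing time of~\cite{KMMP} is harmless when the matrix is applied to many vectors. By Theorem~\ref{thm:upper}, even a single product takes deterministic time $O(n+z)$, assuming unit-cost addition.

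\item[Circuit complexity.] Lupanov~\cite{Lup} and Nechiporuk~\cite{Nech} found the worst-case size of rectifier networks; see the survey~\cite{JS}. Nechiporuk's entropy bound, and its recent versions for biclique partitions~\cite{KPSS}, assume that the density of zeroes is $n^{-o(1)}$. Theorem~\ref{thm:tight}(c) reaches every density $\omega(1/n)$.

\item[Sparse versus dense matrices.] A matrix with $u$ ones and no $2\times2$ all-one submatrix needs at least $u-n$ disjunctions~\cite{NechB}, and there are such matrices with $u=n^{4/3}$. In contrast, every matrix with $z=n^{4/3}$ zeroes needs only $(\frac12+o(1))z$ disjunctions. So at this density, complements of sparse matrices are strictly easier in the worst case than sparse matrices.
\end{description}

Appendix~\ref{app:review} lists the sources of the techniques that we use.

\section{Background}
\subsection{Semigroups}\label{sec:semigroups}

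Two words in the variables are \emph{equivalent} over $S$, written $W\sim W'$, if they agree under every substitution of elements of $S$. A commutative semigroup is \emph{faithful} if equivalent words always contain the same variables. A semigroup is \emph{idempotent} if $a\circ a=a$ for all $a$. A commutative idempotent semigroup with at least two elements contains a copy of $(\{0,1\},\vee)$, and so is faithful. In the commutative case we speak of sums rather than products.

\subsection{Range Queries}

A \emph{range} is a word $x_lx_{l+1}\cdots x_r$. The \emph{ranges of a matrix} correspond to the maximal runs of ones in its rows. Put $\Ack(1,j)=2^j$, and for $i,j\ge2$ put $\Ack(i,1)=\Ack(i-1,2)$ and $\Ack(i,j)=\Ack(i-1,\Ack(i,j-1))$. For $m\ge t$, let
\[
\alpha(m,t)=\min\{i\ge1:\Ack(i,\lfloor m/t\rfloor)>\log t\}.
\]
The other usual definitions agree with this one up to a constant factor. We use the standard inequality $\Ack(i+1,j)\ge2\Ack(i,j)$, and the following two results.

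\begin{theorem}[Yao~\cite{Yao}; Alon and Schieber~\cite{AS}]\label{thm:AS}
Over any semigroup, any $m\ge t$ ranges in $t$ variables can be computed with $O(m\,\alpha(m,t))$ operations.
\end{theorem}

\begin{theorem}[Chazelle and Rosenberg~\cite{CR}]\label{thm:CR}
For $t\le m\le t^{3/2}$, there is a list of $m$ ranges in $t$ variables whose computation over $(\{0,1\},\vee)$ requires $\Omega(m\,\alpha(m,t))$ operations.
\end{theorem}

\subsection{Circuits}

A \emph{circuit} is a directed acyclic graph whose sources are the variables and whose other nodes, the \emph{gates}, each multiply an ordered pair of predecessors. Every node thus carries a word. The circuit computes $A$ if each non-zero row is assigned a node whose word is equivalent to the word of that row. The empty word is free: all-zero rows need no output, and a multiplication by the empty word is skipped.

A \emph{network} is defined in the same way, but it has unbounded fan-in, its outputs are sinks, and its cost is its number of wires. This is the size measure of~\cite{KMMP}. A network with $w$ wires gives a circuit with at most $w$ gates. Over a commutative idempotent semigroup, a network computes $A$ whenever the pairs $(i,j)$ with a path from input $j$ to output $i$ are exactly the ones of $A$. Reversing the wires of such a network gives a network for $A^T$.

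For general commutative semigroups we need a version of this principle that counts gates.

\begin{observation}\label{obs:transpose}
Let $B$ have $m$ rows. Suppose that a circuit with $L$ gates has exactly $B_{ij}$ paths from input $j$ to the node of row $i$, for all $i,j$. Then in linear time one can find a circuit with at most $L+m$ gates that computes $B^T$ over every commutative semigroup.
\end{observation}

\begin{proof}
Delete the nodes that lead to no output, leaving $L'\le L$ gates. Attach a new sink to each output by one wire, and reverse all wires. Path counts are preserved, so the resulting network computes $B^T$. It has at most $2L'+m$ wires and at least $L'$ nodes of positive in-degree. A node of in-degree $e\ge1$ costs $e-1$ gates, so the total is at most $L'+m$.
\end{proof}

Running times refer to a word RAM with $O(\log n)$-bit words. By radix sort, the zeroes of a matrix can be ordered by any constant number of keys bounded by $n$ in time $O(n+z)$.

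\section{Commutative Case}
\subsection{The Linear-Time Construction}

\upperthm*

We begin with a simple construction that spends one gate per zero. It needs no commutativity, but its preprocessing is affordable only when there are few columns.

\begin{lemma}\label{lem:pieces}
Let $B$ be an $m\times t$ matrix with $z_i$ zeroes in row $i$. There is a circuit with at most
\[
\sum_i\max(z_i-1,0)+O(t\log^2(2t))
\]
gates whose outputs are, letter for letter, the words of the rows of $B$. It can be built in time $O(m+\sum_iz_i+t\log^2(2t))$.
\end{lemma}

\begin{proof}
Number the columns $0,\dots,t-1$ and put $\ell=\lceil\log t\rceil$. For $0\le a\le\ell$, let $I_a(j)$ be the set of columns $j'$ with $\lfloor j'/2^a\rfloor=\lfloor j/2^a\rfloor$. Let $P_a(j)$ and $Q_a(j)$ be the products of the variables of $I_a(j)$ strictly to the left and strictly to the right of $j$. These are prefixes and suffixes of blocks, so they cost $O(t)$ gates for each $a$. Compute them, all the products $P_a(j)Q_b(j)$, and the product of all variables. This takes $O(t\log^2(2t))$ gates, and it handles the rows without zeroes.

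Consider a row with zeroes $j_1<\dots<j_d$. For $1\le k<d$, let $a_k$ be the largest $a$ with $I_a(j_k)\ne I_a(j_{k+1})$. These two blocks are adjacent, so $Q_{a_k}(j_k)P_{a_k}(j_{k+1})$ is the range strictly between $j_k$ and $j_{k+1}$. With $a_0=a_d=\ell$, the word of the row is therefore
\[
\prod_{k=1}^d\bigl(P_{a_{k-1}}(j_k)\,Q_{a_k}(j_k)\bigr),
\]
which costs $d-1$ further gates. The number $a_k$ is the highest bit in which $j_k$ and $j_{k+1}$ differ, and is read from a table of size $O(t)$.
\end{proof}

Commutativity lets us group the columns so that the zeroes of a row fall into different groups. The next lemma, proved after the theorem, finds such a grouping.

\begin{lemma}\label{lem:colour}
Let $D=\lceil\log^3n\rceil$. Suppose that a matrix has at most $n$ rows, at most $n$ columns, $z$ zeroes, and at most $D$ zeroes in each row and each column. In deterministic time $O(n+z)$ one can colour its columns with at most $\log^{6.5}n$ colours so that no row has two zeroes of the same colour.
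\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Call a row or column of $A$ \emph{heavy} if it has more than $D=\lceil\log^3n\rceil$ zeroes, and \emph{light} otherwise. At most $z/D$ rows and at most $z/D$ columns are heavy. A column is \emph{marked} if it has a zero in a heavy row.

Apply Lemma~\ref{lem:colour} to the light rows and light columns. Split each colour class into its marked and unmarked parts, and add the set of heavy columns as one more class. This partitions the columns into $K\le\log^7n$ non-empty classes. Let $y_c$ be the sum of the variables in class $c$. A row \emph{hits} a class if it has a zero there. If row $i$ hits class $c$, let $y_{i,c}$ be the sum of the $x_j$ in this class with $A_{ij}=1$.

\begin{description}
\item[Sums inside classes.] In each class of light columns, compute all prefixes, all suffixes, and all sums that omit one variable. This takes at most $3n$ gates in total. It provides $y_c$, and also $y_{i,c}$ for every light row $i$ that hits the class, since such a row has only one zero there.

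For the class of heavy columns, apply Lemma~\ref{lem:pieces} to the light rows and one extra all-one row. The cost is $O((z/D)\log^2n)=O(z/\log n)$, plus $e-1$ for each light row with $e\ge1$ zeroes in heavy columns. Thus a light row with $z_i$ zeroes that hits $d_i$ classes has so far been charged $z_i-d_i$ gates.

\item[Light rows.] Let $s$ be the largest integer with $(K+1)^{s+2}\le\sqrt n$, so $s=\Omega(\log n/\log\log n)$. For a light row $i$, cut $\{1,\dots,K\}$ into $\max(1,\lceil d_i/s\rceil)$ intervals, each containing at most $s$ hit classes. For each interval we need the sum of $y_c$ over its classes that are not hit. This sum is specified by two endpoints and at most $s$ exceptions, hence by an integer below $(K+1)^{s+2}$. We keep a table indexed by these integers and build each sum when it is first requested. All such sums together take at most $K\sqrt n$ gates.

The output of row $i$ is the sum of its interval sums and its $d_i$ terms $y_{i,c}$. This costs at most $d_i+d_i/s$ gates. The total charge to the row is at most $z_i+z_i/s$.

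\item[Heavy rows.] Let $A'$ be the submatrix on the heavy rows and the $n'$ marked columns. It contains all $z'$ zeroes of the heavy rows. Its transpose has at most $z/D$ columns and a zero in each of its $n'$ rows. Lemma~\ref{lem:pieces} computes this transpose with $z'-n'+O(z/\log n)$ gates. By Observation~\ref{obs:transpose}, $A'$ then costs $z'+O(z/\log n)$ gates.

It remains to add the sum of all unmarked variables to each heavy row. This sum consists of at most $K$ terms $y_c$ and at most $z/D$ variables from heavy columns. So this step costs at most $K+2z/D$ gates.
\end{description}

Altogether we have used at most $z+z/s+3n+O(z/\log n+\sqrt n\log^7n)$ gates. After the zeroes are sorted by row and class, the table indices for row $i$ are found in time $O(1+d_i)$. The other steps take time $O(n+z)$ by Lemmas~\ref{lem:pieces} and~\ref{lem:colour} and Observation~\ref{obs:transpose}.
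\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:colour}]
Put $k=\lfloor\sqrt{\log n}\rfloor$, so that $D^2<k^{13}\le\log^{6.5}n$. A colour will be a string of $13$ digits from $\{1,\dots,k\}$, and we choose one digit of every colour in each round. The \emph{load} of column $j$ is the number of pairs $(i,j')$ such that $j'<j$, row $i$ has zeroes at $j'$ and $j$, and the digits chosen so far for $j'$ and $j$ agree. Initially every load is at most $D^2$. We show that a round takes time $O(n+z)$ and reduces each load to at most $1/k$ of its value. After $13$ rounds all loads are then zero, as required.

At the start of a round, sort the zeroes into groups by row and current colour. Each group keeps a vector of $k$ counters, initially zero. Counter $a$ records how many members of the group have received digit $a$ in this round. Scan the columns from left to right. For column $j$, add up the vectors of the groups that contain its zeroes. Coordinate $a$ of the result is the load that $j$ will have if it receives digit $a$, and the $k$ coordinates sum to its old load. Give $j$ a digit with the smallest coordinate, and update the counters of its groups. Later choices do not affect the load of $j$.

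No coordinate exceeds $D^2$. A vector therefore fits into $k\lceil\log(D^2+1)\rceil=o(\log n)$ bits, and two vectors are added by one machine addition with no carry between coordinates. The smallest coordinate is read from a table of size $n^{o(1)}$. So a column with $c$ zeroes is processed in time $O(1+c)$.
\end{proof}

\subsection{Tight Bounds}

\tightthm*

We state three lemmas, derive the theorem, and then prove the lemmas. Write $H=\log\binom{n^2}{z}$. The first two lemmas are forms of classical arguments~\cite{Lup,Nech}, which we prove to have explicit error terms. They will also be used in Section~\ref{sec:noncomm}.

\begin{lemma}\label{lem:count}
Suppose that distinct 0/1-rows have inequivalent words over $S$, and let $n\le z\le n^2/2$. Then $C_S(n,z)\ge H/\log(8H)-n$.
\end{lemma}

\begin{lemma}\label{lem:chunks}
Let $q\ge2$, $1/q\le p\le1/2$, and $q^7\le M\le2^{q^2}$. For an $M\times t$ matrix $B$ with $y$ zeroes, put
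\[
h=y\log\frac1p+(Mt-y)\log\frac1{1-p},\qquad T=\frac M{q^6},\qquad E=q^3M+\frac{Mt}{q^2}.
\]
\begin{enumerate}
\item[(a)] Over any semigroup, $B$ has a network with at most $h/\log T+O(E)$ wires.
\item[(b)] If $t=M$ and the semigroup is commutative, then $h/(2\log T)+O(E)$ wires suffice.
\end{enumerate}
\end{lemma}

This lemma is useful only when zeroes are fairly frequent. The main step is to reduce matrices with rare zeroes to that case without losing a constant factor.

\begin{lemma}\label{lem:hash}
Let $n\log^{16}n\le z\le n^2/2^{\sqrt{\log n}}$. Over a commutative idempotent semigroup, every $n\times n$ matrix with at most $z$ zeroes has a network with at most $(1+o(1))\,z\log(n^2/z)/\log z$ wires.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
We have $z\le z\log(n^2/z)\le H\le z\log(en)$, and so $\log(8H)=(1+o(1))\log z$. Lemma~\ref{lem:count} gives
\[
C_S(n,z)\ge(1-o(1))H/\log z-n.
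\]
The all-one matrix shows that $C_S(n,z)\ge n-1$. Adding the two inequalities gives the lower bound in (a). If $z/n\to\infty$, then $H/\log z=\omega(n)$, and the lower bounds in (b) and (c) follow.

Theorem~\ref{thm:upper} gives the upper bound in (b), and the one in (a) for $z\le n^{1.9}$. For $z>n^{1.9}$, use Lemma~\ref{lem:chunks}(a) with $M=t=n$, $q=n^{0.1}$, and $p=z/n^2$. Since $\log\frac1{1-p}\le2p$, we have $h\le z\log(n^2/z)+2z$. Also $T=n^{0.4}$ and $E=O(n^{1.8})$. Hence, for every semigroup,
\begin{equation}\label{eq:large}
C_S(n,z)=O\bigl(z\log(n^2/z)/\log n\bigr)\qquad\text{if }n^{1.9}<z\le n^2/2.
\end{equation}

For the upper bound in (c) there are three ranges. If $z\le n\log^{16}n$, then $H/\log z\ge(1-o(1))z$, and Theorem~\ref{thm:upper} applies. The middle range is Lemma~\ref{lem:hash}. If $z\ge n^2/q$ for $q=2^{\sqrt{\log n}}$, use Lemma~\ref{lem:chunks}(b) with $M=n$ and $p=z/n^2$. The quantity $h$ is non-decreasing in $y$, so the standard entropy estimate for binomial coefficients gives $h\le H+\log(n^2+1)$. Moreover, $2\log T=(1+o(1))\log z$ and $E=O(z/q)=o(H/\log z)$.
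\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Put $L=C_S(n,z)$ and $N=n+L$. For each matrix with exactly $z$ zeroes, fix a smallest circuit, say with $k\le L$ gates. Its gates are pairwise inequivalent. Number the gates, and describe the circuit by the two predecessors of each gate and the node, if any, assigned to each row. There are at most $N^{2k}(N+1)^n$ such descriptions. A description determines the matrix and the word at every gate number, so the $k!$ numberings give different descriptions. Therefore
\[
2^H\le(N+1)^n\sum_{k\le L}\frac{N^{2k}}{k!}\le eN^n\cdot N^Le^N\le(8N)^N.
\]
Either $N>H$, or $H\le N\log(8H)$. In both cases $N\ge H/\log(8H)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:chunks}]
Give a zero the weight $\log\frac1p$ and a one the weight $\log\frac1{1-p}$. Both weights lie between $1/q$ and $\log q$, and the total weight of $B$ is $h$. Cut each row from left to right into \emph{chunks}, ending a chunk as soon as its weight reaches $\log T$. A remainder of smaller weight may be left at the end of the row. There are at most $h/\log T$ chunks in all. Each chunk and each remainder has length at most $q\log T+1=O(q^3)$.

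The strings that can be chunks form a prefix-free set. Each has weight at most $\log(Tq)$, so it has probability at least $1/(Tq)$ when bits are independently zero with probability $p$. Hence there are at most $Tq$ such strings. The \emph{type} of a chunk is its string together with its starting column. There are at most $tTq=Mt/q^5$ types.

Compute the word of every type by one node, using $O(Mt/q^2)$ wires in total. Feed each output with its chunks and then with the variables of its remainder, in their natural order. The remainders take $O(q^3M)$ wires. This proves (a).

For (b), split the rows into $\lceil q^3\rceil$ groups of size $O(M/q^3)$. For each pair of rows in the same group, create a node with wires to both outputs. This takes $O(M^2/q^3)$ wires. For each type and each group, pair up the rows of the group that have a chunk of this type, leaving at most one unpaired. A pair receives its chunk through a single wire into its node, and an unpaired row receives it directly. The pairs use at most $h/(2\log T)$ wires. The unpaired rows use $O(q^3\cdot M^2/q^5)=O(E)$ wires.
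\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hash}]
Set
\[
q=\lceil\log^3n\rceil,\qquad r=\left\lceil\frac{\log(n^2/z)}{\log q}\right\rceil+1,\qquad\tau=\tfrac12\log z-6\log q.
\]
The assumptions on $z$ give $r\to\infty$, $r\le\log n$, $r\log q=(1+o(1))\log(n^2/z)$, and $2\tau=(1+o(1))\log z$. We will apply Lemma~\ref{lem:chunks} with $p=1/q$ and $\sqrt{qz}\le M\le2qn$. Its hypotheses then hold, $\log T\ge\tau$, and $h\le y\log q+2Mt/q$.

Our basic operation is the \emph{contraction} of a submatrix $A'$ of $A$. Distribute the rows of $A'$ among some buckets, and likewise its columns. Let $B$ have an entry for each pair of a row bucket and a column bucket, equal to zero exactly when the corresponding block of $A'$ contains a zero. Then $B$ has no more zeroes than $A'$. Take a network for $B$, wire each input to its column bucket, and wire each row bucket to the outputs in it. This adds at most $2n$ wires. The result connects input $j$ to output $i$ exactly when the block containing $(i,j)$ has no zero. We say that such entries are \emph{covered}. A zero is never covered, so it suffices to cover every one of $A$ by some network and to let all these networks share their inputs and outputs.

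In this proof, a row or column is \emph{heavy} if it has more than $\sqrt{z/q}$ zeroes in $A$. There are at most $\sqrt{qz}$ heavy rows, and at most $\sqrt{qz}$ heavy columns. Split $A$ into three submatrices: $A_0$ on the light rows and light columns, $A_1$ on the heavy rows and all columns, and $A_2$ on the light rows and heavy columns. Let them have $z_0,z_1,z_2$ zeroes.

\begin{description}
\item[Light rows and columns.] In one round, assign each row and each column of $A_0$ independently and uniformly to one of $M=\lceil3\sqrt{qz}\rceil$ buckets, and contract. By Lemma~\ref{lem:chunks}(b), the round costs at most
\[
\frac{z_0\log q+O(z)}{2\tau}+O(q^4n+z/q)
\]
wires, for every outcome. Fix an entry equal to one. A zero in its row or column lands in its block with probability $1/M$, and any other zero does so with probability $1/M^2$. The entry thus stays uncovered with probability at most
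\[
\frac{2\sqrt{z/q}}M+\frac z{M^2}\le\frac2{3q}+\frac1{9q}<\frac1q.
\]
After $r$ independent rounds, the expected number of uncovered ones in $A_0$ is at most $n^2q^{-r}\le z/q$.

\item[Heavy rows.] For each power of two $D$, take the $t_D$ heavy rows whose number of zeroes in $A$ lies in $(D/2,D]$. There are $O(\log n)$ non-empty groups, and $\sum_DDt_D\le2z$. In one round, treat each group as follows. Put every row into its own bucket, assign the columns independently and uniformly to $M=qD$ buckets, and contract. Apply Lemma~\ref{lem:chunks}(a) to the \emph{transpose} of the contracted matrix, which has size $M\times t_D$, and reverse the wires. Summed over all groups, the round costs at most
\[
\frac{z_1\log q+O(z)}{\tau}+O(q^4n\log n+z/q)
\]
wires. A fixed one stays uncovered with probability at most $D/M=1/q$.

These rounds are twice as expensive per zero, but about half as many are needed, because $A_1$ has at most $n\sqrt{qz}$ entries. Take $r'=\lceil r/2\rceil+1$ independent rounds. Then $q^{r'}\ge q^{3/2}n/\sqrt z$, so the expected number of uncovered ones in $A_1$ is at most $z/q$.

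\item[Heavy columns.] Treat $A_2$ in the same way, with rows and columns exchanged. The same estimates hold with $z_2$ in place of $z_1$.
\end{description}

Fix an outcome that leaves at most $3z/q$ ones uncovered, and cover each of them by a direct wire. Since $z_0+z_1+z_2\le z$ and $r'\le r/2+2$, the total number of wires is at most
\[
\Bigl(\frac r2+2\Bigr)\frac{z\log q+O(z)}\tau+O\Bigl(q^4n\log^2n+\frac{z\log n}q\Bigr).
\]
The first term is $(1+o(1))\,z\log(n^2/z)/\log z$. The second is $O(z/\log^2n)$, because $z\ge n\log^{16}n$, and is therefore negligible.
\end{proof}

\section{Non-commutative Case}\label{sec:noncomm}

This section proves the following theorem and its corollary.

\noncommthm*

\subsection{Order-Faithful Semigroups}

Some condition beyond non-commutativity is necessary. In a finite group the inverse is a fixed power, so after the prefixes are computed every range costs a constant number of gates. The following condition is enough for the lower bound.

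\begin{definition}\label{def:order}
A semigroup is \emph{left faithful} if, whenever $W\sim V$ and $V$ has no repeated letters, keeping only the first occurrence of each letter of $W$ produces $V$. It is \emph{right faithful} if the same holds with last occurrences. It is \emph{order-faithful} if it is left faithful or right faithful.
\end{definition}

Faithful non-commutative semigroups have both properties~\cite[Lemma~7]{KMMP}. For an example with only one, take the monoid $\{1,a,b\}$ in which a product equals its first factor different from $1$. It is left faithful. It satisfies $xyx\sim xy$, so it is not right faithful and is not covered by~\cite{KMMP}.

The next lemma shows that few non-commutative monoids are left out.

\begin{lemma}\label{lem:monoid}
If a non-commutative monoid is not order-faithful, then it satisfies $x^{r+1}=x$ for some $r\ge1$, and its idempotents commute.
\end{lemma}

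\begin{proof}
We may erase a letter from both sides of an equivalence by substituting $1$ for it. Suppose first that two equivalent words have different sets of letters. Erasing all letters but one gives $x^r=1$ for some $r\ge1$. The monoid is then a group, and both conclusions hold.

Otherwise, a failure of left faithfulness involves two letters whose first occurrences are in the wrong order. Erasing the others gives $xy\sim U$, where $U$ starts with $y$ and contains both letters. In the same way, $xy\sim U'$ for a word $U'$ that ends with $x$. By non-commutativity, $U$ is not the word $yx$. So some letter occurs $r+1\ge2$ times in $U$, and erasing the other gives $x^{r+1}=x$.

Let $e,f$ be idempotents. The product $ef=U(e,f)$ starts with $f$, so $fef=ef$. The product $fe=U'(f,e)$ ends with $f$, so $fef=fe$. Hence $ef=fe$.
\end{proof}

For instance, the monoid of $2\times2$ Boolean matrices is order-faithful, since it is non-commutative and has a non-zero element whose square is zero.

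\subsection{Proof Strategy}

As in~\cite{KMMP}, we pass from the operator to range queries over $(\{0,1\},\vee)$. We use two lemmas, proved in the next two subsections.

\begin{lemma}\label{lem:records}
If a circuit with $L$ gates computes $A$ over an order-faithful semigroup, then a circuit with at most $L$ gates computes all ranges of $A$ over $(\{0,1\},\vee)$.
\end{lemma}

\begin{lemma}\label{lem:pack}
For $n\le z\le n\log n$, there is an $n\times n$ matrix with at most $z$ zeroes whose ranges require $\Omega(z\,\alpha(z,n))$ gates over $(\{0,1\},\vee)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:noncomm}]
For $z>n^{1.9}$, the upper bound is~\eqref{eq:large}. For $z\le n^{1.9}$ we have $\log(n^2/z)=\Theta(\log n)$, and the matrix has at most $n+z\le2z$ ranges. Compute them by Theorem~\ref{thm:AS} with $O(z\,\alpha(z,n))$ gates, and assemble the rows with at most $z$ more.

For $z\le n\log n$, the lower bound follows from Lemmas~\ref{lem:records} and~\ref{lem:pack}. For larger $z$ we have $\alpha(z,n)=1$. Distinct rows have inequivalent words over an order-faithful semigroup, and the all-one row needs $n-1$ gates. So Lemma~\ref{lem:count} gives the lower bound exactly as in Theorem~\ref{thm:tight}(a).
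\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
If $S$ is commutative, apply Theorem~\ref{thm:upper}. If $S$ is order-faithful, Theorem~\ref{thm:noncomm} gives $C_S(n,n)=\Omega(n\,\alpha(n,n))$, which is superlinear. Suppose that $S$ is neither. By Lemma~\ref{lem:monoid}, the set $\{a,a^2,\dots,a^r\}$ is a subgroup for every $a\in S$. It has one element, so $a$ is idempotent. By the same lemma all elements commute, a contradiction.
\end{proof}

\subsection{Extracting Ranges from a Circuit}

\begin{proof}[Proof of Lemma~\ref{lem:records}]
By left-right symmetry, assume that the semigroup is left faithful. For a word $W$, let $V(W)$ be the set of indices of its letters. Call $j\in V(W)$ a \emph{record} if the first occurrence of $x_j$ is preceded only by letters with smaller indices. Let $R(W)$ be the set of records. If $\mu=\max V(F)$, then
\begin{equation}\label{eq:records}
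R(FG)=R(F)\cup\{j\in R(G):j>\mu\}.
\end{equation}
A \emph{run} of a set of integers is a maximal interval contained in it.

We process the given circuit in topological order and build a circuit over $(\{0,1\},\vee)$, each node of which is the disjunction of the variables in an interval. We maintain the following invariant.
\begin{quote}
For every processed node with word $W$ and every run $I$ of $R(W)$, the new circuit computes an interval $J$ with $I\subseteq J\subseteq V(W)$.
\end{quote}
For an input, the input itself serves as $J$.

Consider a gate with word $FG$, where $F$ and $G$ are the words of its predecessors, and let $I$ be a run of $R(FG)$. If all elements of $I$ are at most $\mu$, then by~\eqref{eq:records} it lies in a run of $R(F)$. If all of them exceed $\mu$, it lies in a run of $R(G)$. In both cases a suitable $J$ is already computed.

At most one run $I$ contains both $\mu$ and $\mu+1$. Its part up to $\mu$ lies in a computed interval $J_F\subseteq V(F)$, and its part from $\mu+1$ on lies in a computed interval $J_G\subseteq V(G)$. Since $\mu\in J_F$ and $\mu+1\in J_G$, the union $J_F\cup J_G$ is an interval. One new gate computes it, and the invariant is restored. So we use at most $L$ gates in all.

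Finally, let $W$ be the word at the node of a row. By left faithfulness, $R(W)$ and $V(W)$ both equal the set of ones of this row. A run $I$ of $R(W)$ is then a maximal interval in $V(W)$, which forces $J=I$. Thus every range of the row is computed.
\end{proof}

\subsection{Packing Range Queries into Rows}

\begin{proof}[Proof of Lemma~\ref{lem:pack}]
Put $d=\lfloor z/n\rfloor$, $t=\lfloor n/(2d)\rfloor$, and $m=dt$. As $1\le d\le\log n$, we have $n/3\le m\le n/2$, $t\ge\sqrt n$, and $t\le m\le t^{3/2}$. Let $(l_1,r_1),\dots,(l_m,r_m)$ be the ranges given by Theorem~\ref{thm:CR}.

Since $d(t+2)\le n$, we can choose $d$ disjoint strips of $t+2$ consecutive columns. Number the columns of each strip $0,\dots,t+1$. For $i\le m$, row $i$ has zeroes in columns $l_i-1$ and $r_i+1$ of every strip. All other entries are ones. The matrix has $2md\le z$ zeroes, and its ranges include a copy of the hard list in each strip.

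Over $(\{0,1\},\vee)$, a gate that leads to an output involves only variables of that output. Hence different strips use disjoint sets of gates. The total number of gates is therefore $\Omega(dm\,\alpha(m,t))=\Omega(z\,\alpha(m,t))$.

It remains to compare the two values of $\alpha$. For $i=\alpha(m,t)$,
\[
\Ack(i+1,d)\ge2\Ack(i,d)>2\log t\ge\log n.
\]
So $\alpha(z,n)\le i+1\le2\alpha(m,t)$.
\end{proof}

\section{Open Problems}

Three questions remain.
\begin{enumerate}
\item Find the leading constant over $(\mathbb N,+)$ for $z=n^{1+\beta}$. Theorem~\ref{thm:upper} and Lemma~\ref{lem:count} place it between $\frac{1-\beta}{1+\beta}$ and $1$. Lemma~\ref{lem:hash} does not apply, because it covers an entry many times.
\item Can the term $3n$ in Theorem~\ref{thm:upper} be reduced? It cannot go below $2n$, since the complement of the identity matrix needs $3n-6$ additions (see~\cite{Ser}).
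\item Extend Corollary~\ref{cor:dichotomy} to all monoids. A first case left open by Lemma~\ref{lem:monoid} is a finite non-abelian group with a zero adjoined.
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{Alon} N.~Alon. Covering graphs by the minimum number of equivalence relations. \emph{Combinatorica} 6:201--206, 1986.
\bibitem{AS} N.~Alon and B.~Schieber. Optimal preprocessing for answering on-line product queries. Technical Report 71/87, Tel Aviv University, 1987. arXiv:2406.06321.
\bibitem{Bloom} B.~H.~Bloom. Space/time trade-offs in hash coding with allowable errors. \emph{Comm. ACM} 13(7):422--426, 1970.
\bibitem{CR} B.~Chazelle and B.~Rosenberg. The complexity of computing partial sums off-line. \emph{Internat. J. Comput. Geom. Appl.} 1(1):33--45, 1991.
\bibitem{JS} S.~Jukna and I.~Sergeev. Complexity of linear Boolean operators. \emph{Found. Trends Theor. Comput. Sci.} 9(1):1--123, 2013.
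\bibitem{KPSS} A.~Krapivin, B.~Przybocki, N.~Sanhueza-Matamala, and B.~Subercaseaux. Optimal and efficient partite decompositions of hypergraphs. arXiv:2511.11855, 2025.
\bibitem{KMMP} A.~S.~Kulikov, I.~Mikhailin, A.~Mokhov, and V.~V.~Podolskii. Complexity of linear operators. arXiv:1812.11772; ISAAC 2019; \emph{Theory of Computing} 21(9):1--32, 2025. Statement numbers and open problems refer to the preprint.
\bibitem{Lup} O.~B.~Lupanov. On rectifier and switching-and-rectifier circuits. \emph{Dokl. Akad. Nauk SSSR} 111:1171--1174, 1956.
\bibitem{MP} S.~W.~Margolis and J.-E.~Pin. Minimal noncommutative varieties and power varieties. \emph{Pacific J. Math.} 111:125--135, 1984.
\bibitem{Mitz} M.~Mitzenmacher. Compressed Bloom filters. \emph{IEEE/ACM Trans. Networking} 10(5):604--612, 2002.
\bibitem{Nech} E.~I.~Nechiporuk. On the topological principles of self-correction. \emph{Problemy Kibernetiki} 21:5--102, 1969.
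\bibitem{NechB} E.~I.~Nechiporuk. On a Boolean matrix. \emph{Problemy Kibernetiki} 21:237--240, 1969.
\bibitem{Ser} I.~Sergeev. On additive complexity of a sequence of matrices. arXiv:1209.1645, 2012.
\bibitem{Tun} B.~P.~Tunstall. \emph{Synthesis of noiseless compression codes}. PhD thesis, Georgia Institute of Technology, 1967.
\bibitem{Yao} A.~C.~Yao. Space-time tradeoff for answering range queries. In \emph{STOC}, pages 128--136, 1982.
\end{thebibliography}

\appendix
\section{Review of the Techniques}\label{app:review}

\begin{description}
\item[Heavy rows and transposition.] Separating rows by their number of zeroes, transposing the heavy part, and rearranging columns to spread out the remaining zeroes all come from~\cite{KMMP}. So does the encoding of a range query by two zeroes in a row.

\item[Dyadic blocks.] The prefixes and suffixes in Lemma~\ref{lem:pieces} are those of Alon and Schieber~\cite{AS}. We multiply them in advance across a zero, instead of across a range, which brings the cost down to one gate per zero.

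\item[Greedy colouring.] Each round in Lemma~\ref{lem:colour} is an instance of the method of conditional expectations, implemented with standard word packing.

\item[Tables of short sums.] Tabulating short sums goes back to Lupanov~\cite{Lup}. The entropy bound and the pairing of rows in Lemma~\ref{lem:chunks} are Nechiporuk's~\cite{Nech}. The rule for cutting rows into chunks is that of Tunstall codes~\cite{Tun}.

\item[Random covers.] Alon~\cite{Alon} used a random construction to cover complements of bounded-degree graphs by few cliques. The contractions in Lemma~\ref{lem:hash} act as Bloom filters~\cite{Bloom} for the set of zeroes. Mitzenmacher~\cite{Mitz} observed that sparse Bloom filters compress to nearly optimal size, and this suggested our choice of a small density $1/q$.

\item[Non-commutative monoids.] Lemma~\ref{lem:monoid} is an elementary statement in the spirit of the classification of minimal non-commutative varieties by Margolis and Pin~\cite{MP}.
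\end{description}

\end{document}
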